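# Metropolis–Hastings and single-sample pseudo-marginal algorithms are near-optimal among all black-box methods

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how accurately an expectation can be estimated by an algorithm that draws from a proposal kernel and evaluates, or estimates, Metropolis–Hastings ratios. The algorithm may be non-reversible and adaptive, and may have unlimited memory. For every sample size, we show that it is matched up to a universal constant, in a local minimax sense, by one importance-weighted Metropolis–Hastings chain. Asymptotically the constant is two, and we identify the exact efficiency bound. It follows that no exact sampler using $m$ exchangeable unbiased estimates per proposal improves on the single-estimate pseudo-marginal algorithm by more than a factor of $2m$, and this factor is sharp. Finally, we find the smallest attainable variance per unit cost when calls to the proposal and to the estimator are unrestricted. In that optimum the costs of slow mixing and of noise are added, whereas pseudo-marginal algorithms can multiply them.

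## 1 Introduction

A pseudo-marginal algorithm (Beaumont, 2003; Andrieu & Roberts, 2009) combines two resources: draws from a proposal kernel and unbiased estimates of the target density. Much of its theory concerns how to spend them. Averaging $m$ estimates never increases the asymptotic variance (Andrieu & Vihola, 2016). However, Sherlock, Thiery & Lee (2017), extending Bornn et al. (2017), proved that averaging gains at most a factor of $m$, and so essentially never repays a cost proportional to $m$. This leaves a larger question. Could some other use of the same resources do much better?

The question arises even without noise. Peskun (1973) and Tierney (1998) showed that the Metropolis–Hastings rule is optimal among reversible accept-reject rules. Pozza & Zanella (2024) bounded the gain of reversible multiple-proposal kernels. Andrieu & Livingstone (2021) ordered certain non-reversible kernels that share a common structure. Webber, Aristoff & Simpson (2020) found the optimal variance among weighted ensemble schemes, and Chak et al. (2023) studied the optimal importance distribution for Langevin dynamics. Each of these results optimises within one family of algorithms.

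Lower bounds that allow arbitrary estimators were obtained by Greenwood & Wefelmeyer (1995, 1999), Greenwood, McKeague & Wefelmeyer (1998) and Mou et al. (2021), but for data from a given Markov chain. Chierichetti & Haddadan (2018) allowed adaptive queries, and gave worst-case bounds over graphs.

In this article we optimise over the sampling scheme and the estimator together, for each individual target and proposal. The restriction is that the proposal is a black box: the algorithm can draw from it and knows the Metropolis–Hastings ratio, but knows nothing else about it. This is the information that Metropolis–Hastings itself uses. The formulation follows the idea of Kong et al. (2003) of treating the dominating measure as unknown.

We show that such an algorithm can gain more than a constant factor only by changing the distribution of the points from which it proposes. Memory, non-reversibility and post-processing contribute at most a constant. Theorem 1 proves this for every sample size, with no regularity or mixing assumption, and Theorem 2 gives the sharp asymptotic constant. Theorem 3 extends the conclusion of Sherlock, Thiery & Lee from averaging to all exact samplers, and to finite runs. Theorem 4 gives the exact optimum when the estimator may be called freely.

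The lower bounds use standard statistical tools, including the modulus of continuity of Donoho & Liu (1991). The matching algorithms combine umbrella sampling (Torrie & Valleau, 1977), the control variates of Delmas & Jourdain (2009) and importance sampling correction (Vihola, Helske & Franks, 2020). Our contribution is to prove that these known methods cannot be beaten.

Throughout, $\varphi\in L^2(\pi)$ is the function of interest, $\bar\varphi=\varphi-\pi(\varphi)$ and $a\wedge b=\min(a,b)$. For a reversible kernel $P$, we write $\mathrm V(f,P)\in[0,\infty]$ for the asymptotic variance of stationary ergodic averages of $f$, and $\mathcal E_P(f)=\langle f,(1-P)f\rangle$ for the Dirichlet form. Proofs are in the Appendix.

## 2 Main results

### 2.1 Problems and algorithms

A *problem* consists of a target $\pi$ and a proposal kernel $Q$ on a measurable space $\mathsf X$, with ratio
$$
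r(x,y)=\frac{\pi(\mathrm dy)Q(y,\mathrm dx)}{\pi(\mathrm dx)Q(x,\mathrm dy)} .
$$
Formally, $r$ takes values in $[0,\infty]$, $r(y,x)=1/r(x,y)$, and the measure $\pi(\mathrm dx)Q(x,\mathrm dy)\beta(x,y)$ is symmetric, where $\beta=r/(1+r)$. The Metropolis–Hastings kernel accepts with probability $1\wedge r$, and Barker's kernel accepts with probability $\beta$.

An *algorithm* knows $r$ and $\varphi$, and receives one draw from $\pi$. At step $k$ it selects any state $X_k$ seen so far, called the *launch point*, and receives a fresh draw $Y_k\sim Q(X_k,\cdot)$. After a bounded number of steps it returns an estimate $T$ of $\pi(\varphi)$. Every decision may depend on the whole history and on auxiliary randomness. The *launch measure* is $\Lambda=\mathrm E\sum_k\delta_{X_k}$. If $0<r<\infty$, then $\pi Q$ is equivalent to $\pi$, so $\Lambda\ll\pi$ by induction.

Tempering, splitting, Wang–Landau, multiple-try, delayed-rejection and waste-recycling methods are all of this form, provided that they use $Q$ only through its draws and the ratio.

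An algorithm that simply outputs a constant is perfect for one problem, so a lower bound must involve nearby problems. Let $s(x,y)$ be symmetric with $\sup|s|<1$, and write $Qs(x)=\int Q(x,\mathrm dy)s(x,y)$. The *tilt* by $s$ is the problem
$$
Q_s(x,\mathrm dy)=\frac{1+s(x,y)}{1+Qs(x)}\,Q(x,\mathrm dy),\qquad
\pi_s(\mathrm dx)=\frac{1+Qs(x)}{1+\pi(Qs)}\,\pi(\mathrm dx). \tag{1}
$$
The joint law of a state and its proposal is multiplied by a symmetric function, so the ratio $r$ is unchanged.

Suppose that $\pi$ has an unnormalised density $\pi(x)$ and that $Q$ has a density $q$. Replacing $\mathrm dx$ by $\{1+Qs(x)\}\,\mathrm dx$ shows that the tilt also has the same $\pi(x)$ and the same $q(y,x)/q(x,y)$. These functions may therefore be given to the algorithm too.

A *neighbour* is a tilt with $\sup|s|\le1/4$. The error of an algorithm $A$ on it is $e_s(A)=\mathrm E_s|T-\pi_s(\varphi)|$.

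### 2.2 Optimality for every sample size

Let $u:\mathsf X\to(0,\infty)$ satisfy $\pi(u)=1$. The Metropolis–Hastings kernel for the target $\varrho=u\pi$ uses the known ratio $r(x,y)u(y)/u(x)$. Define the umbrella sampler $U(u,n)$ as follows. Place the initial state at a uniformly random position in $\{1,\dots,n\}$, as in Neal (1994). Fill the remaining positions by running this kernel forwards and backwards, and return
$$
T=\frac{\sum_{k=1}^n\varphi(X_k)/u(X_k)}{\sum_{k=1}^n1/u(X_k)} .
$$
For $u\equiv1$ this has the law of the ordinary stationary Metropolis–Hastings average.

**Theorem 1.** *For every problem, $\varphi$, $u$ and $n\ge1$, there are two neighbours with the following property. If the launch measure of an algorithm $A$ on $(\pi,Q)$ satisfies $\Lambda\le n\,u\pi$, then on at least one of the two neighbours*
$$
e_s\{U(u,n)\}\le48\,e_s(A)+4\,\{\pi(\bar\varphi^2/u)/n\}^{1/2}. \tag{2}
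$$

The last term is of the order of the error of $n$ independent importance samples. It is negligible when slow mixing is the main source of error. We have not optimised the constants.

The condition on $\Lambda$ only determines which umbrella sampler to compare with. If $A$ makes at most $N$ proposals, we may take $u\pi\propto\Lambda+N\pi$ and $n=2N$. Then $u\ge1/2$, which gives the following.

**Corollary 1.** *Let $0<r<\infty$. For every algorithm $A$ making at most $N$ proposals, there are a function $u\ge1/2$ and a neighbour on which*
$$
e_s\{U(u,2N)\}\le48\,e_s(A)+4\,\{\mathrm{var}_\pi(\varphi)/N\}^{1/2}.
$$
*If the launch points of $A$ have law $\pi$, one may take $u\equiv1$.*

### 2.3 The asymptotic efficiency bound

Let $A=(A_n)$ be a sequence of algorithms, where $A_n$ makes at most $n$ proposals and returns $T_n$. Its *local asymptotic variance* is
$$
\mathrm R(\varphi,A)=\sup_s\ \sup_{M>0}\ \limsup_{n\to\infty}\ \mathrm E_{s/\sqrt n}\big[M\wedge n\{T_n-\pi_{s/\sqrt n}(\varphi)\}^2\big], \tag{3}
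$$
where $s$ ranges over bounded symmetric functions. This is the usual asymptotic variance when the normalised error has the same centred normal limit under all these vanishing tilts.

We say that $A$ has *launch distribution* $\varrho$ if, for all bounded $s$ and $g$,
$$
n^{-1}\mathrm E_{s/\sqrt n}\sum_kg(X_k)\to\varrho(g).
$$
It suffices that $n^{-1}\sum_kg(X_k)\to\varrho(g)$ in probability on the untilted problem, because the likelihood ratio of the whole run has a bounded second moment.

**Theorem 2.** *Let $\varrho=u\pi$ and suppose that $f=\bar\varphi/u\in L^2(\varrho)$. Let $B$ and $P$ be the Barker and Metropolis–Hastings kernels for $(\varrho,Q)$. Every $A$ with launch distribution $\varrho$ satisfies*
$$
\mathrm R(\varphi,A)\ \ge\ \tfrac12\{\mathrm V(f,B)-\varrho(f^2)\}\ \ge\ \tfrac12\{\mathrm V(f,P)-\varrho(f^2)\}. \tag{4}
$$
*If $u$ and $1/u$ are bounded, and the Metropolis–Hastings kernel for $(\pi,Q)$ has a positive right spectral gap, then the first bound is attained by Barker's chain with a control variate.*

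For $u\equiv1$, (4) gives
$$
\mathrm V(\varphi,P)+\mathrm{var}_\pi(\varphi)\le2\{\mathrm R(\varphi,A)+\mathrm{var}_\pi(\varphi)\}.
$$
Peskun's theorem therefore survives, up to a factor of two, without reversibility, the Markov property or any restriction on the estimator.

### 2.4 Pseudo-marginal algorithms

In a *batch problem*, each proposed state $x$ arrives with estimates $\pi(x)W_1,\dots,\pi(x)W_m$. The $W_i$ are non-negative and exchangeable with mean one, and their law may depend on $x$. The algorithm is also told $q(y,x)/q(x,y)$ for each proposal. The initial state has law $\pi$, and its batch is size-biased by its average.

Let $\mathsf P_m$ be the pseudo-marginal kernel that averages the batch, and $\mathsf P_1$ the kernel that uses a single estimate. Theorem 1 of Sherlock, Thiery & Lee (2017) gives
$$
\mathrm V(\varphi,\mathsf P_1)+\mathrm{var}_\pi(\varphi)\le m\{\mathrm V(\varphi,\mathsf P_m)+\mathrm{var}_\pi(\varphi)\}. \tag{5}
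$$

We call an algorithm an *exact sampler* if it has two properties.

- It selects launch points using only the numbers returned to it and auxiliary randomness.
- For every batch problem, on any state space, each launch point has the target as its law.

Its final estimate is unrestricted. Examples are $\mathsf P_m$, its Barker version, its version with the non-reversible acceptance variable of Neal (2020), and any post-processing of these.

To apply our bounds, let $z=(x,\ell)$ consist of a state and its sorted vector of estimates. Then $\mathsf P_m$ is the Metropolis–Hastings kernel of a noise-free problem $(\pi_m,Q_m)$ for $z$, whose target density is the average $\bar\ell$.

Every tilt of $(\pi_m,Q_m)$ is itself a batch problem with states $z$: when $z$ is proposed, the entries of $\ell$ are returned in random order. Without a tilt, the returned numbers have the same law as in the original problem. An exact sampler is therefore an algorithm for $(\pi_m,Q_m)$ whose launch points have the target law under every tilt. Below, neighbours and $\mathrm R$ refer to this extended problem.

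**Theorem 3.** *Let $A_n$ be exact samplers making $n$ proposals, each with $m$ estimates, and let $\varphi\in L^2(\pi)$ depend only on $x$.*

1. *For every $n$ there is a neighbour on which the stationary average of $nm$ iterations of $\mathsf P_1$ has error at most*
$$
48\,e_s(A_n)+4\{\mathrm{var}_\pi(\varphi)/n\}^{1/2}.
$$
2. *Asymptotically,*
$$
\mathrm V(\varphi,\mathsf P_1)+\mathrm{var}_\pi(\varphi)\le2m\{\mathrm R(\varphi,A)+\mathrm{var}_\pi(\varphi)\}. \tag{6}
$$

Part 1 compares equal numbers of estimates, and remains informative when asymptotic variances are infinite. Part 2 shows that no exact sampler can repair an infinite asymptotic variance.

**Corollary 2.** *If $\mathrm V(\varphi,\mathsf P_1)=\infty$, then $\mathrm R(\varphi,A)=\infty$ for every $m$ and every exact sampler $A$.*

### 2.5 Unrestricted use of the estimator

We now drop both exactness of the launch points and the fixed batch size. Suppose that $r(x,y)=r_0(x,y)L(y)/L(x)$, where $r_0$ is known and the likelihood $L>0$ is not. At any state $x$ seen so far, the algorithm may buy either of two things.

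- A proposal costs $1$.
- An independent estimate $L(x)W$ costs $\kappa>0$. Here $W\ge0$ has mean one and variance $\sigma^2(x)<\infty$.

The total budget is $n$.

A tilt is now a pair $(s,g)$, where $g(x,W)$ is bounded with conditional mean zero given $x$. The proposal is tilted as in (1), and the law of the estimate is multiplied by $1+g$. This multiplies $L$ by $1+b$, where $b(x)=\mathrm E\{Wg(x,W)\}$. It leaves $r_0$ unchanged, and the new target is proportional to $(1+Qs)(1+b)\pi$. Define $\mathrm R$ by (3), using the tilts $(s,g)/\sqrt n$.

Write $\Gamma(s)=Q(s^2)-(Qs)^2$, and let
$$
K(\varphi)=\sup\{\pi(\bar\varphi\,Qs):\ s\text{ bounded and symmetric},\ \Gamma(s)\le1\ \ \pi\text{-almost everywhere}\}.
$$

**Theorem 4.** *Suppose that $0<r<\infty$, that the Metropolis–Hastings kernel for $(\pi,Q)$ has a positive right spectral gap, and that $\pi(|\bar\varphi|\sigma)<\infty$. Then, over all algorithms,*
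$$
\inf_A\mathrm R(\varphi,A)=\big\{K(\varphi)+\kappa^{1/2}\,\pi(|\bar\varphi|\sigma)\big\}^2. \tag{7}
$$
*The infimum is approached by running one Barker chain on a surrogate target, and using the estimates only as importance weights.*

The lower bound covers schemes that choose the number of estimates adaptively, re-estimate at old states or use Bernoulli factories. Taking $\sigma=0$ gives the noise-free optimum $K(\varphi)^2$.

**Remark 1.** The algorithms in the upper bounds of Theorems 2 and 4 are tuned to the problem, but their validity does not depend on the tuning. They are consistent for every problem with the same known ratio for which the chain is ergodic and the summands are integrable. We do not claim that the optimal tuning is easy to find.

### 2.6 Tightness of the results

The factor $2m$ in (6) cannot be reduced, even for slowly mixing chains.

**Proposition 1.** *For every $m\ge1$, $\varepsilon\in(0,1/2]$ and $\delta\in(0,1]$, there are a batch problem and an exact sampler $A$ such that*
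$$
\mathrm R(\varphi,A)+\mathrm{var}_\pi(\varphi)=\frac{\mathrm{var}_\pi(\varphi)}{\delta},\qquad
\mathrm V(\varphi,\mathsf P_1)+\mathrm{var}_\pi(\varphi)=2m(1-\varepsilon)\,\frac{\mathrm{var}_\pi(\varphi)}{\delta}.
$$

## 3 Examples

### 3.1 Approximate Bayesian computation

Let $Q$ be $\pi$-reversible with a positive right spectral gap. Suppose that each simulation matches the data with the same probability $p$, so that $pW$ is Bernoulli with mean $p$. The $x$-process of $\mathsf P_1$ has kernel $(1-p)I+pQ$. By (6), every exact sampler satisfies
$$
m\{\mathrm R(\varphi,A)+\mathrm{var}_\pi(\varphi)\}\ge\frac{\mathrm V(\varphi,Q)+\mathrm{var}_\pi(\varphi)}{2p}.
$$
Here $\beta=1/2$, so the first bound in (4) with $u\equiv1$ equals $\mathrm V(\varphi,Q)$. Hence $K(\varphi)^2\le\mathrm V(\varphi,Q)$. For $\kappa=1$, the optimum (7) is at most
$$
2\,\mathrm V(\varphi,Q)+2\,\mathrm{var}_\pi(\varphi)/p .
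$$
Every exact sampler thus pays the product of the autocorrelation time and $1/p$, while the best algorithm pays at most twice their sum. Franks & Vihola (2020) showed that importance sampling correction can greatly outperform pseudo-marginal chains. Theorem 4 shows that, suitably tuned, it cannot be outperformed.

### 3.2 Multimodal targets

Let $\mathsf X$ be finite and $\Gamma(s)\le1$. Then $|s(x,y)-Qs(x)|\le Q(x,y)^{-1/2}$, so symmetry gives
$$
|Qs(x)-Qs(y)|\le Q(x,y)^{-1/2}+Q(y,x)^{-1/2}.
$$
Use the right-hand side as the length of the edge $\{x,y\}$. Then $K(\varphi)$ is at most the cost of transporting the positive part of $\bar\varphi\pi$ to its negative part.

For the simple random walk proposal on a path with $k$ states, this gives $K(\varphi)^2\le2k^2\pi(|\bar\varphi|)^2$, whatever the barriers in $\pi$. The Metropolis–Hastings variance can be exponentially large in the barrier height. By Theorem 2, all but a factor of two of such a gain must come from changing the launch distribution.

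## 4 Black-box versus structured proposals

Non-reversible chains can be far faster than reversible ones (Diaconis, Holmes & Neal, 2000), and this is consistent with our bounds. Take the uniform target and the simple random walk proposal on a cycle with $k$ states. Accepting only clockwise proposals gives asymptotic variance $\mathrm{var}_\pi(\varphi)$, whereas Metropolis–Hastings can be worse by a factor of order $k^2$.

The faster chain relies on knowing that clockwise proposals are equally likely at every state. On a tilted problem it generally has the wrong invariant law. Theorem 1 shows that correcting for this from the draws alone removes the gain.

Our results therefore do not restrict methods that use further knowledge of the proposal, such as its density, its gradient or its random seed. They show that such knowledge is necessary for a large gain at a fixed launch distribution. Theorem 3 also requires validity for exchangeable batches, the setting of Sherlock, Thiery & Lee. We have not proved it for samplers that are valid only for independent estimates, although Theorem 4 applies to those.

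## References

Andrieu, C. & Livingstone, S. (2021). Peskun–Tierney ordering for Markovian Monte Carlo: beyond the reversible scenario. *Ann. Statist.* 49.

Andrieu, C. & Roberts, G. O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. *Ann. Statist.* 37.

Andrieu, C. & Vihola, M. (2016). Establishing some order amongst exact approximations of MCMCs. *Ann. Appl. Probab.* 26.

Beaumont, M. A. (2003). Estimation of population growth or decline in genetically monitored populations. *Genetics* 164.

Bornn, L., Pillai, N. S., Smith, A. & Woodard, D. (2017). The use of a single pseudo-sample in approximate Bayesian computation. *Statist. Comput.* 27.

Chak, M., Lelièvre, T., Stoltz, G. & Vaes, U. (2023). Optimal importance sampling for overdamped Langevin dynamics. arXiv:2307.11744.

Chierichetti, F. & Haddadan, S. (2018). On the complexity of sampling nodes uniformly from a graph. arXiv:1710.08815.

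Delmas, J.-F. & Jourdain, B. (2009). Does waste recycling really improve the multi-proposal Metropolis–Hastings algorithm? *J. Appl. Probab.* 46.

Diaconis, P., Holmes, S. & Neal, R. M. (2000). Analysis of a nonreversible Markov chain sampler. *Ann. Appl. Probab.* 10.

Donoho, D. L. & Liu, R. C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* 19.

Franks, J. & Vihola, M. (2020). Importance sampling correction versus standard averages of reversible MCMCs in terms of the asymptotic variance. *Stoch. Proc. Appl.* 130.

Greenwood, P. E., McKeague, I. W. & Wefelmeyer, W. (1998). Information bounds for Gibbs samplers. *Ann. Statist.* 26.

Greenwood, P. E. & Wefelmeyer, W. (1995). Efficiency of empirical estimators for Markov chains. *Ann. Statist.* 23.

Greenwood, P. E. & Wefelmeyer, W. (1999). Reversible Markov chains and optimality of symmetrized empirical estimators. *Bernoulli* 5.

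Kong, A., McCullagh, P., Meng, X.-L., Nicolae, D. & Tan, Z. (2003). A theory of statistical models for Monte Carlo integration. *J. R. Statist. Soc.* B 65.

Mou, W., Pananjady, A., Wainwright, M. J. & Bartlett, P. L. (2021). Optimal and instance-dependent guarantees for Markovian linear stochastic approximation. arXiv:2112.12770.

Neal, R. M. (1994). An improved acceptance procedure for the hybrid Monte Carlo algorithm. *J. Comput. Phys.* 111.

Neal, R. M. (2020). Non-reversibly updating a uniform [0,1] value for Metropolis accept/reject decisions. arXiv:2001.11950.

Peskun, P. H. (1973). Optimum Monte-Carlo sampling using Markov chains. *Biometrika* 60.

Pozza, F. & Zanella, G. (2024). On the fundamental limitations of multiproposal Markov chain Monte Carlo algorithms. arXiv:2410.23174.

Sherlock, C., Thiery, A. H. & Lee, A. (2017). Pseudo-marginal Metropolis–Hastings sampling using averages of unbiased estimators. *Biometrika* 104.

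Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8.

Tierney, L. (1998). A note on Metropolis–Hastings kernels for general state spaces. *Ann. Appl. Probab.* 8.

Torrie, G. M. & Valleau, J. P. (1977). Nonphysical sampling distributions in Monte Carlo free-energy estimation: umbrella sampling. *J. Comput. Phys.* 23.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Vihola, M., Helske, J. & Franks, J. (2020). Importance sampling type estimators based on approximate marginal Markov chain Monte Carlo. *Scand. J. Statist.* 47.

Webber, R. J., Aristoff, D. & Simpson, G. (2020). A splitting method to reduce MCMC variance. arXiv:2011.13899.

## Appendix

Fix $u$, and put $\varrho=u\pi$, $w=1/u$ and $f=w\bar\varphi$. From now on $\beta$ is Barker's acceptance probability for $(\varrho,Q)$, and $J(\mathrm dx,\mathrm dy)=\varrho(\mathrm dx)Q(x,\mathrm dy)$. Thus $J\beta$ is symmetric and $\beta(x,y)+\beta(y,x)=1$.

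Norms and inner products are those of $L^2(J)$, which contains $L^2(\varrho)$ as the functions of $x$ alone. The map $a\mapsto Qa$ is the orthogonal projection onto that subspace. Define
$$
Sa(x,y)=\beta(y,x)a(x,y)+\beta(x,y)a(y,x).
$$
This function is symmetric. Moreover $a-Sa=\beta(x,y)\{a(x,y)-a(y,x)\}$ is orthogonal to symmetric functions, because $J\beta$ is symmetric. So $S$ is the orthogonal projection onto the symmetric functions.

Barker's kernel is $B=QS$ on $L^2(\varrho)$, whence $0\le B\le1$. Writing $\mathcal E=\mathcal E_B$, we obtain for $G\in L^2(\varrho)$
$$
\varrho\{\Gamma(SG)\}=\langle BG,(1-B)G\rangle\le\mathcal E(G),\qquad
\mathcal E(BG)\le\mathcal E(G),\qquad\|(1-B)G\|^2\le\mathcal E(G). \tag{A1}
$$

The first lemma converts the error of a reversible chain into a bounded, slowly varying function. This function will determine the hard neighbours.

**Lemma 1.** *Let $(X_k)$ be a stationary $\mu$-reversible chain with kernel $P$, and let $f\in L^1(\mu)$. There is a function $G$ with $|G|\le1$ and $\mathcal E_P(G)\le2/n$ such that*
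$$
\mathrm E\Big|n^{-1}\sum_{k=1}^nf(X_k)\Big|=\mu(fG).
$$

*Proof.* Let $\zeta$ be the sign of the sum, and let $G(x)=n^{-1}\sum_k\mathrm E(\zeta\mid X_k=x)$. For every integrable $g$,
$$
\mu(gG)=\mathrm E\Big\{\zeta\,n^{-1}\sum_kg(X_k)\Big\}.
$$
Taking $g=f$ gives the identity. Now take $g=(1-P)G$. For $\lambda\in[-1,1)$,
$$
\sum_{|j|<n}(1-|j|/n)\lambda^{|j|}\le2/(1-\lambda).
$$
For $\lambda\ge0$ this follows from the geometric series. For $\lambda<0$ the terms alternate and decrease in size, so the sum is at most one. The spectral theorem therefore gives $\mathrm E\{n^{-1}\sum_kg(X_k)\}^2\le2\mathcal E_P(G)/n$. Hence $\mathcal E_P(G)=\mu(gG)\le\{2\mathcal E_P(G)/n\}^{1/2}$. ∎

*Proof (of Theorem 1).* We may assume that $f\in L^2(\varrho)$. Let
$$
D=\sup\{\varrho(fG):\ |G|\le1,\ \mathcal E(G)\le1/n\},
$$
and choose an admissible $G$ with $\varrho(fG)\ge0.95D$. The two neighbours are $s=\pm SG/4$. Put $h=Qs=\pm BG/4$, so that
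$$
\pi_s(\varphi)-\pi(\varphi)=\varrho(fh)/\{1+\pi(h)\}. \tag{A2}
$$

*Lower bound for $A$.* If $v$ is the density of one law with respect to another, the Kullback–Leibler divergence of the latter from the former is at most the mean of $(1-v)^2/v$ under the latter. Since $|s|,|h|\le1/4$,
$$
\mathrm{KL}\{Q(x,\cdot)\,\|\,Q_s(x,\cdot)\}\le\tfrac{16}9\Gamma(s)(x),\qquad
\mathrm{KL}(\pi\,\|\,\pi_s)\le\tfrac{16}9\mathrm{var}_\pi(h)\le\tfrac19 .
$$
Consider the law of the whole run of $A$. By the chain rule and (A1), the divergence of its untilted law from either tilted law is at most
$$
\tfrac19+\tfrac{16}9\Lambda\{\Gamma(s)\}\le\tfrac19+\tfrac{16}9\,n\,\frac{\mathcal E(G)}{16}\le\tfrac29 .
$$
By Pinsker's inequality, each tilted law is within total variation distance $1/3$ of the untilted one. The two tilted laws are therefore within $2/3$ of each other.

By (A2), the two values of $\pi_s(\varphi)$ differ by at least $|\varrho(fBG)|/2$. Integrating the triangle inequality against the minimum of the two laws shows that the two errors sum to at least $|\varrho(fBG)|/6$. Using (A1) again, on one of the neighbours
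$$
12\,e_s(A)\ge\varrho(fBG)\ge\varrho(fG)-\|f\|n^{-1/2}. \tag{A3}
$$

*Upper bound for $U$.* Fix either neighbour. The chain used by $U$ has a kernel $P'$ that is reversible for $\varrho'=(1+h)\varrho/\{1+\varrho(h)\}$. We claim that if $|G'|\le1$ and $\mathcal E_{P'}(G')\le2/n$, then
$$
\frac{\varrho'(fG')}{\varrho'(w)}+|\pi_s(\varphi)-\pi(\varphi)|\le4\varrho(fG). \tag{A4}
$$

The Metropolis–Hastings acceptance probability is at least $\beta$, and $(1+s)/\{1+\varrho(h)\}\ge3/5$. Hence $\mathcal E(G')\le10/(3n)$. Put $H=(1+h)G'$, so that $|H|\le5/4$. Bounding the increments of a product gives
$$
\mathcal E(H)^{1/2}\le\tfrac54\mathcal E(G')^{1/2}+\mathcal E(h)^{1/2}\le\big\{\tfrac54(10/3)^{1/2}+\tfrac14\big\}n^{-1/2}\le2.54\,n^{-1/2}.
$$
Thus $\varrho(fH)\le2.54D$, and likewise $|\varrho(fh)|\le D/4$. By (A2), the left side of (A4) equals
$$
\frac{\varrho(fH)+|\varrho(fh)|}{1+\pi(h)}\le\tfrac43(2.79)D\le4\varrho(fG),
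$$
which proves the claim.

The initial state has density $w/\varrho'(w)$ with respect to $\varrho'$, and its position is uniform. By reversibility, the path generated by $U$ has density $n^{-1}\sum_kw(X_k)/\varrho'(w)$ with respect to the stationary $P'$-chain. Since $T-\pi(\varphi)=\sum_kf(X_k)/\sum_kw(X_k)$, this density cancels the denominator:
$$
\mathrm E_s|T-\pi(\varphi)|=\mathrm E\Big|n^{-1}\sum_kf(X_k)\Big|\Big/\varrho'(w),
$$
where the right-hand expectation is under the stationary chain. Lemma 1 and (A4) give $e_s(U)\le4\varrho(fG)$. Combining this with (A3) and $\|f\|^2=\pi(\bar\varphi^2/u)$ proves (2). ∎

For the asymptotic results, fix a bounded direction $s$, or $(s,g)$ in the setting of Section 2.5. Let $\mathrm E_t$ and $\pi_t$ refer to this direction multiplied by $t/\sqrt n$. Then
$$
\sqrt n\{\pi_t(\varphi)-\pi(\varphi)\}\to t\psi,\qquad\psi=\pi\{\bar\varphi(Qs+b)\},
$$
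with $b=0$ in the noise-free case. Suppose that the $k$th call is made at $x$. Set $\gamma_k=\Gamma(s)(x)$ if it is a proposal, and $\gamma_k=\mathrm E\{g(x,W)^2\}$ if it is an estimate.

**Lemma 2.** *If $\limsup_n\mathrm E_t(n^{-1}\sum_k\gamma_k)\le I$ for every $t\ge0$, and $\mathrm R=\mathrm R(\varphi,A)<\infty$, then $\psi^2\le\mathrm RI$. In particular, $\mathrm R\ge2\psi-I$.*

*Proof.* Fix $\tau>0$ and consider $t\in[0,\tau]$. The score of the $k$th response with respect to $t$ is $n^{-1/2}a_k+O(n^{-1})$, uniformly, where $a_k$ is $s-Qs$ or $g$. These scores are martingale differences, and there are $O(n)$ of them. The initial state contributes information $O(n^{-1})$. The Fisher information of the run is therefore uniformly bounded, and equals
$$
I_n(t)=\mathrm E_t\Big(n^{-1}\sum_k\gamma_k\Big)+O(n^{-1/2}).
$$

Let $Z_n$ be $\sqrt n\{T_n-\pi(\varphi)\}$ clipped at $\pm(\tau|\psi|+1)$. By (3), $\limsup_n\mathrm E_t(Z_n-t\psi)^2\le\mathrm R$ for each $t\in[0,\tau]$. The Cauchy–Schwarz inequality gives
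$$
|\partial_t\mathrm E_tZ_n|\le\{\mathrm{var}_t(Z_n)I_n(t)\}^{1/2}.
$$
Integrate over $[0,\tau]$ and apply Fatou's lemma to these bounded functions. This yields $\tau|\psi|\le2\mathrm R^{1/2}+\tau(\mathrm RI)^{1/2}$. Now let $\tau\to\infty$. ∎

*Proof (of Theorem 2).* Apply Lemma 2 with $s=SG$ for bounded $G$. Then $\psi=\langle f,BG\rangle$ and, by (A1), we may take $I=\langle BG,(1-B)G\rangle$. By continuity, for all $G\in L^2(\varrho)$,
$$
\mathrm R\ge2\langle f,BG\rangle-\langle BG,(1-B)G\rangle .
$$
Take $G=(\eta+1-B)^{-1}f$ with $\eta>0$, and let $\nu$ be the spectral measure of $f$ for $B$. The right side is at least $\int\lambda(\eta+1-\lambda)^{-1}\nu(\mathrm d\lambda)$. As $\eta\downarrow0$, this increases to
$$
I(u):=\int\frac{\lambda}{1-\lambda}\,\nu(\mathrm d\lambda)=\tfrac12\{\mathrm V(f,B)-\varrho(f^2)\}.
$$
The Peskun–Tierney theorem orders asymptotic variances of reversible kernels that are ordered off the diagonal. It gives $\mathrm V(f,B)\ge\mathrm V(f,P)$, which proves (4).

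Under the additional assumptions, $\mathcal E$ is comparable to the Dirichlet form of the Metropolis–Hastings kernel for $(\pi,Q)$. So $B$ has a spectral gap, and $F=(1-B)^{-1}f$ exists in $L^2(\varrho)$. Run Barker's chain for $\varrho$ and return
$$
T_n=\frac{\sum_k\big[w(X_k)\varphi(X_k)+\beta(X_k,Y_k)\{F(Y_k)-F(X_k)\}\big]}{\sum_kw(X_k)} . \tag{A5}
$$
By symmetry, the control variate has stationary mean zero in every problem with ratio $r$, which gives the consistency asserted in Remark 1.

On the given problem, put $\xi=SF-BF$. Then
$$
T_n-\pi(\varphi)=\sum_k\xi(X_k,Y_k)\Big/\sum_kw(X_k),\qquad Q\xi=0,\qquad\|\xi\|^2=I(u).
$$
For bounded symmetric $s$, we have $\langle SF,s\rangle=\langle F,s\rangle=\langle F,Qs\rangle$. Therefore
$$
\langle\xi,s-Qs\rangle=\langle F-BF,Qs\rangle=\langle f,Qs\rangle=\psi. \tag{A6}
$$

The chain is ergodic and its initial law is equivalent to $\varrho$. Taylor expansion and the ergodic theorem show that the log-likelihood ratio of the tilt $s/\sqrt n$ is
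$$
n^{-1/2}\sum_k(s-Qs)(X_k,Y_k)-\tfrac12\varrho\{\Gamma(s)\}+o_p(1).
$$
By the martingale central limit theorem, it is asymptotically jointly normal with $\sqrt n\{T_n-\pi(\varphi)\}$, and by (A6) the covariance is $\psi$. Le Cam's third lemma (van der Vaart, 1998, Example 6.7) says that, under the tilt, the limiting mean is shifted by this covariance and the variance is unchanged. Hence $\sqrt n\{T_n-\pi_{s/\sqrt n}(\varphi)\}$ converges in law to $\mathrm N\{0,I(u)\}$ for every $s$. So $\mathrm R=I(u)$. ∎

*Proof (of Theorem 3).* As shown in Section 2.4, $A_n$ has launch measure $n\pi_m$ on the extended problem, and $A$ has launch distribution $\pi_m$. Part 2 follows from Theorem 2 with $u\equiv1$, together with (5).

For part 1, use the proof of Theorem 1 for the extended problem, with $u\equiv1$. Let $(\pi',Q')$ be the neighbour satisfying (A3), with ratio $r$ and Metropolis–Hastings kernel $P'$. Put $W_i=\ell_i/\bar\ell\le m$, setting $W_i=1$ if $\bar\ell=0$.

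On this neighbour, $\mathsf P_1$ is a reversible chain on pairs $(z,i)$, with invariant law $\pi'(\mathrm dz)W_i/m$. Its Dirichlet form is
$$
\mathcal E_1(G_1)=\frac1{2m^2}\int\pi'(\mathrm dz)Q'(z,\mathrm dz')\sum_{i,j}(W_i\wedge rW_j')\{G_1(z,i)-G_1(z',j)\}^2 .
$$
Lemma 1, with $nm$ iterations, gives $|G_1|\le1$ with $\mathcal E_1(G_1)\le2/(nm)$. It also shows that the mean absolute value of the average of $\bar\varphi$ is $\pi'(\bar\varphi G')$, where $G'(z)=m^{-1}\sum_iW_iG_1(z,i)$.

We now use the comparison that underlies (5). Jensen's inequality and the bound
$$
W_iW_j'(1\wedge r)\le m\,(W_i\wedge rW_j')
$$
give $\mathcal E_{P'}(G')\le m\,\mathcal E_1(G_1)\le2/n$. Since $|G'|\le1$, (A4) bounds the error of $\mathsf P_1$ by $4\varrho(fG)$. The result follows from (A3). ∎

*Proof (of Theorem 4).* Write $K=K(\varphi)$ and $C=\pi(|\bar\varphi|\sigma)$.

*Lower bound.* Take any $s$ admissible in the definition of $K$. For $j\ge1$, let
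$$
g(x,W)=\kappa^{1/2}\,\mathrm{sign}\{\bar\varphi(x)\}\,\frac{W\wedge j-\mathrm E(W\wedge j)}{\sigma(x)}
$$
where $\sigma(x)\ge1/j$, and let $g=0$ elsewhere. Then $\mathrm E(g^2)\le\kappa$. All states seen have laws absolutely continuous with respect to $\pi$, so each $\gamma_k$ is almost surely at most the cost of its call. Lemma 2 therefore applies with $I=1$.

As $j\to\infty$, the covariance $\mathrm{cov}(W,W\wedge j)$ increases to $\sigma^2$, so $\pi(\bar\varphi b)\to\kappa^{1/2}C$. Hence $\mathrm R^{1/2}\ge K+\kappa^{1/2}C$.

*An algorithm for each $u$.* Let $u$ and $1/u$ be bounded, and fix $c,\eta>0$. Define $p=c(|\bar\varphi|\sigma+\eta)/u$. Take as a surrogate a fixed function $L_0$, equal to the likelihood of the given problem. Run Barker's chain with the known ratio
$$
r_0(x,y)\,\frac{L_0(y)u(y)}{L_0(x)u(x)} .
$$
At iteration $k$, request a Poisson number of estimates $\hat L_{ki}$ at $X_k$, with mean $p(X_k)$. Put
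$$
\omega_k=1+p(X_k)^{-1}\sum_i\{\hat L_{ki}/L_0(X_k)-1\}.
$$
Return (A5) with $w(X_k)$ replaced by $w(X_k)\omega_k$ in both sums. In any problem, the conditional mean of $\omega_k$ is the true likelihood divided by $L_0$. This gives the consistency asserted in Remark 1.

Run $\lfloor n/\{1+\eta+\kappa\varrho(p)\}\rfloor$ iterations, stopping early if the budget runs out. Early stopping has vanishing probability on the given problem, and hence also under the tilts in (3).

The martingale increment is now $\xi(X_k,Y_k)+f(X_k)(\omega_k-1)$. Its two terms are conditionally independent, so its variance is
$$
I(u)+\pi\{\bar\varphi^2\sigma^2/(up)\}\le I(u)+C/c .
$$
The score of one iteration is $s-Qs+\sum_ig(X_k,W_{ki})$. By (A6) and the Poisson covariance formula, its covariance with the increment is $\pi(\bar\varphi Qs)+\pi(\bar\varphi b)=\psi$. The argument used for Theorem 2 now gives
$$
\mathrm R\le\{1+\eta+\kappa c(C+\eta)\}\{I(u)+C/c\}.
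$$
Letting $\eta\to0$ and optimising over $c$, we obtain
$$
\inf_A\mathrm R\le\{I(u)^{1/2}+\kappa^{1/2}C\}^2.
$$

*Choice of $u$.* It remains to show that $\inf_uI(u)\le K^2$. Let $\mathcal H$ be the space of symmetric functions that are square-integrable under $\pi(\mathrm dx)Q(x,\mathrm dy)$. Write $\psi(s)=\pi(\bar\varphi Qs)$ and
$$
\Phi(u,s)=2\psi(s)-\pi\{u\,\Gamma(s)\}.
$$
Taking $s=SF$ shows that $I(u)\le\sup_{s\in\mathcal H}\Phi(u,s)$.

In the following estimate, $B$, $S$ and the norms correspond to $u\equiv1$. Let $\gamma>0$ be the spectral gap of $B$. If $s\in\mathcal H$ has mean zero and $h=Qs$, then
$$
\|h\|^2=\langle Sh,s\rangle\le\langle h,Bh\rangle^{1/2}\|s\|\le(1-\gamma)^{1/2}\|h\|\,\|s\|.
$$
Consequently
$$
\pi\{\Gamma(s)\}=\|s\|^2-\|h\|^2\ge\gamma\|s\|^2. \tag{A7}
$$
In particular, $K$ is finite.

For integers $M\ge1$, the set $\mathcal U_M=\{u:1/M\le u\le M,\ \pi(u)=1\}$ is convex and weak-star compact in $L^\infty(\pi)$. The function $\Phi$ is affine and weak-star continuous in $u$, and concave and norm-continuous in $s$. Sion's (1958) minimax theorem applies to such a function when one of the two convex sets is compact. It gives
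$$
v_M:=\min_{u\in\mathcal U_M}\sup_{s\in\mathcal H}\Phi(u,s)=\sup_{s\in\mathcal H}\min_{u\in\mathcal U_M}\Phi(u,s).
$$
These values decrease to a limit $v\ge0$, and $\inf_uI(u)\le v$.

Adding a constant to $s$ does not change $\Phi$. We may therefore choose mean-zero $s_M$ with $\Phi(u,s_M)\ge v-1/M$ for all $u\in\mathcal U_M$. Taking $u\equiv1$ and using (A7) shows that $(s_M)$ is bounded in $\mathcal H$. Let $s$ be a weak subsequential limit.

Since $\Phi(u,\cdot)$ is weakly upper semicontinuous, $\Phi(u,s)\ge v$ for every $u\in\bigcup_M\mathcal U_M$. Taking the infimum over these $u$ gives
$$
v\le2\psi(s)-d^2,\qquad d^2=\operatorname{ess\,sup}\Gamma(s).
$$
Clipping $s$ at $\pm j$ preserves symmetry and does not increase the conditional variance $\Gamma(s)$. The clipped functions converge to $s$ in $\mathcal H$. By the definition of $K$ and homogeneity, $\psi(s)\le Kd$. Hence $v\le2Kd-d^2\le K^2$. ∎

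*Proof (of Proposition 1).* Let $\mathsf X=\{1,2\}$, $\pi=(1-\varepsilon,\varepsilon)$ and $Q(1,2)=Q(2,1)=\delta$. Let $(W_1,\dots,W_m)$ be a uniformly random permutation of $(m,0,\dots,0)$. The batch average is exact, so the extended problem is the noise-free problem.

A two-state chain whose switching probabilities sum to $a$ satisfies
$$
\mathrm V+\mathrm{var}_\pi(\varphi)=2\,\mathrm{var}_\pi(\varphi)/a.
$$
For Barker's chain $a=\delta$. Run with batch averages and the estimator (A5), this chain is an exact sampler. By Theorem 2, it has $\mathrm R+\mathrm{var}_\pi(\varphi)=\mathrm{var}_\pi(\varphi)/\delta$.

For Metropolis–Hastings, $a=\delta/(1-\varepsilon)$. Under $\mathsf P_1$ the retained weight is always $m$, and a proposed weight is non-zero with probability $1/m$. Its switching probabilities therefore sum to $a=\delta/\{m(1-\varepsilon)\}$, which gives the second identity. ∎
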